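\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{note}[thm]{Note}

\def\s{\sigma}\def\vf{\varphi}\def\al{\alpha}\def\be{\beta}
\def\GL{\mathrm{GL}}\def\Sp{\mathrm{Sp}}\def\O{\mathrm{O}}
\def\Tr{\operatorname{Tr}}\def\tr{\operatorname{tr}}
\def\End{\operatorname{End}}\def\Hom{\operatorname{Hom}}
\def\Sym{\operatorname{Sym}}\def\Rad{\operatorname{Rad}}
\def\bG{\mathbf G}\def\bH{\mathbf H}\def\bI{\mathbf I}
\def\bN{\mathbf N}\def\bS{\mathbf S}\def\bO{\mathbf O}
\def\bOm{\mathbf\Omega}\def\bU{\mathbf U}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fn{\mathfrak n}\def\fs{\mathfrak s}
\def\cZ{\mathcal Z}\def\Fs{F^{\mathrm{sep}}}
\def\ndeg{{\rm ndeg}}
\let\la=\langle \let\ra=\rangle

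\begin{document}

\begin{center}
{\bf THE ISOMETRY GROUP OF A BILINEAR FORM\\ OVER AN ARBITRARY FIELD}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We determine the structure of the isometry group of every finite dimensional bilinear space over every field, imperfect fields of characteristic 2 included.
\end{abstract}

\section{Introduction}

Let $V$ be a finite dimensional vector space over a field $F$, carrying a bilinear form $\vf$ on which no condition is imposed, and let $G=G(V)$ be its group of isometries. Szechtman \cite{Sz} reduced the study of $G$ to the non-degenerate part of $V$, and described the group of that part through centralizers in classical groups. One case was left open, called Case IIb after Riehm \cite{R}: $F$ has characteristic 2 and the asymmetry $\s$ is unipotent. We solve this case over all fields, and obtain a structure theorem for $G$ that has no exceptions.

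Much is known over special fields. \DJ okovi\'c \cite{D} treats algebraically closed fields of characteristic not 2. A form in Case IIb amounts to an outer unipotent element in the extension of $\GL(V)$ by the inverse transpose. Over algebraically closed and finite fields the centralizers of these elements are studied in \cite{W,Sp,FG}, and are determined by Lawther, Liebeck and Seitz \cite{LLS}, which is the closest earlier work. Riehm \cite{R} reduces the equivalence problem to classical forms, quadratic forms being needed in characteristic 2. We know of no description of the group in Case IIb over an imperfect field. It cannot be read off over the algebraic closure, where even the dimension changes.

Our main result, Theorem \ref{main}, gives canonical normal subgroups
$$S\subseteq N\subseteq G.$$
The group $S$ is split unipotent, that is, built from copies of the additive group of $F$. The quotient $G/N$ is a direct product of full classical groups. The factor $N/S$ is central in $G/S$ and comes from Case IIb alone. In that case
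$$G/N\cong H=\prod_{n\text{ odd}}\Sp(W_n)\times\prod_{n\text{ even}}\O(W_n),\qquad N/S\cong\Omega,$$
where the $W_n$ are symplectic and possibly defective quadratic spaces, and $\Omega$ is the additive group of solutions of an explicit system
$$z_{\al\be}=z_{\be\al},\qquad z_{\al\al}=\sum_\be a_\be z_{\al\be}^2 .$$

Sections 2 and 3 fix terminology and collect three general lemmas. Section 4 attaches to a space in Case IIb the $W_n$, together with certain $F^2$-subspaces $\Lambda_n$ of $F$. We write $r_n=\dim_{F^2}\Lambda_n$, and $m_n$ for the number of Jordan blocks of $\s$ of size $n$.

Section 5 shows that $G\to H$ is onto. The core of the paper is section 6, which constructs the map $N\to\Omega$, proves that its kernel is split, and gives the multiplication in $G/S$. We work inside a subalgebra of the endomorphism algebra, an idea borrowed from the smooth models of lattices due to Gan and Yu \cite{GY} and, in residue characteristic 2, to Cho \cite{C}.

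In section 7 we find that $\Omega$ contains no copy of the additive group, and that
$$\dim\Omega=\sum_{n\ge1}(-1)^n\binom{r_n}{2}.$$
Over a perfect field $\Omega$ is finite. Over an imperfect one it can be the entire Witt group of $F$. Section 8 proves
$$\dim G=\frac12\sum_{n,l}\min(n,l)m_nm_l+\sum_{n\text{ odd}}\Big(\frac{m_n}{2}-m_nr_n+\binom{r_n}{2}\Big),$$
counts the components of $G$, and decides when our extensions split. In particular, $N$ has a complement in $G$ if and only if all Jordan blocks of $\s$ have odd size.

In \cite[\S12]{Sz} the natural map $G(V)\to G(L^2(V)/L(V))$ is expected to be surjective. We prove this in section 9, and use it in section 10 to pass to arbitrary bilinear spaces.

\section{Generalities}

We often write $\la x,y\ra$ for $\vf(x,y)$. For a subspace $X$ of $V$ put $L(X)=\{v\mid\la v,X\ra=0\}$, and let $L^2(V)=L(L(V))$. The intersection of the left and right radicals of $V$ is $\Rad V$. By Gabriel's theorem \cite{Ga}, $V$ is the orthogonal sum of a non-degenerate space $V_\ndeg$ and of {\em Gabriel blocks}, whose Gram matrices are nilpotent Jordan blocks.

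If $V$ is non-degenerate, its {\em asymmetry} $\s$ is defined by $\la y,x\ra=\la x,\s y\ra$. It is an isometry and commutes with all isometries. Its centralizer $A$ in $\End_F(V)$ has an involution given by $\la ux,y\ra=\la x,u^*y\ra$. We say that $V$ has {\em type IIb} if moreover $\operatorname{char}F=2$ and $\s$ is unipotent.

Boldface letters denote affine group schemes of finite type over $F$, and the corresponding light letters their groups of $F$-points. The letter $k$ always stands for an arbitrary commutative $F$-algebra. A smooth connected unipotent group is {\em split} if it has a subnormal series over $F$ whose factors are vector groups. Extensions of smooth groups by smooth groups are smooth, and a homomorphism to a smooth group is faithfully flat if it is onto on points over the separable closure $\Fs$.

\begin{notn}
$\bI=\bI(V)$ is the group scheme whose $k$-points are the isometries of $V\otimes k$. If $V$ is non-degenerate, $\bI(k)=\{g\in A\otimes k\mid g^*g=1\}$. We write $\bG=\bG(V)$ for the unique smooth closed subgroup of $\bI$ with the same $\Fs$-points \cite[Lemma C.4.1]{CGP}. Thus $\bG(F)=G$, and the dimension and components of $G$ mean those of $\bG$.
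\end{notn}

\begin{notn}
In an algebra with involution we put $\Tr u=u+u^*$. The set of symmetric elements of a subspace $X$ is $\Sym X$.
\end{notn}

\section{Lemmata}

\begin{lem}\label{lift}
Let $\fs_0\supseteq\fs_1\supseteq\cdots\supseteq\fs_d=0$ be $*$-stable subspaces of a finite dimensional $F$-algebra with $F$-linear involution. Suppose that $\fs_j\fs_j\subseteq\fs_{j+1}$, and that $u^*u\in\Tr\fs_{j+1}$ for all $u\in\fs_j$.

(a) For each $w\in\fs_j\otimes k$ there is $g\in1+\fs_j\otimes k$ with $g^*(1+\Tr w)g=1$.

(b) The group $k\mapsto\{g\in1+\fs_0\otimes k\mid g^*g=1\}$ is split unipotent, of dimension $\dim(\fs_0\cap\ker\Tr)$.
\end{lem}

\begin{proof}
The hypotheses persist over $k$, because for $t_a\in k$ we have
\begin{equation}\label{expand}
\Big(\sum t_au_a\Big)^*\Big(\sum t_au_a\Big)=\sum t_a^2u_a^*u_a+\sum_{a<b}t_at_b\Tr(u_a^*u_b).
\end{equation}
Part (a) follows by descending induction on $j$ from
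$$(1-w)^*(1+\Tr w)(1-w)=1+w^*w+\Tr\big((1-w)^*w(1-w)-w\big),$$
since the right side lies in $1+\Tr(\fs_{j+1}\otimes k)$.

Let $\bU_j$ be the group defined as in (b) from $\fs_j$, and let $X_j=\fs_j\cap\ker\Tr$. The map $1+u\mapsto u$ is a homomorphism from $\bU_j$ to the vector group $\fs_j/\fs_{j+1}$, with kernel $\bU_{j+1}$. As $\Tr u=-u^*u\in\Tr(\fs_{j+1}\otimes k)$, the image lies in $(X_j+\fs_{j+1})/\fs_{j+1}\cong X_j/X_{j+1}$. Conversely, if $u\in X_j\otimes k$ then $(1+u)^*(1+u)=1+u^*u$, and (a) gives $g\in1+\fs_{j+1}\otimes k$ with $(1+u)g\in\bU_j(k)$. So $\bU_j/\bU_{j+1}\cong X_j/X_{j+1}$.
\end{proof}

In the rest of this section $\operatorname{char}F=2$. By a {\em quadratic space} we mean a space $X$ with a quadratic form $Q$ that is anisotropic on the radical $X^\perp$ of its polar form $b$. We call $X^\perp$ the {\em defect}. Since $Q$ is additive and injective on the defect, $\O(X)$ fixes it pointwise. Let $\bO(X)$ be the group scheme of isometries of $Q$ that fix $X^\perp$ pointwise. The next construction is due to Wall \cite{W}.

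\begin{lem}\label{wall}
Let $\tau$ be an isometry of a symplectic or quadratic space $X$, and let $P=(\tau-1)X$. Then $P\cap X^\perp=0$, and $\chi(\tau x-x,y)=b(x,y)$ defines a non-degenerate bilinear form on $P$ with $\chi(y,y')+\chi(y',y)=b(y,y')$. In the quadratic case $\chi(y,y)=Q(y)$.
\end{lem}

\begin{proof}
Vectors fixed by $\tau$ are orthogonal to $P$, so $\chi$ is well defined. For $y=\tau x+x$ and $y'=\tau x'+x'$, both sides of the first identity equal $b(x,\tau x')+b(x',\tau x)$, and both sides of the second equal $b(x,\tau x)$. The right radical of $\chi$ is $P\cap X^\perp$. In the quadratic case $Q$ vanishes there, so it is zero.
\end{proof}

\begin{lem}\label{orth}
Let $X$ be a quadratic space, $r=\dim X^\perp$ and $m=\dim X/X^\perp$. Then $\bO(X)$ is smooth of dimension $\binom m2+mr$, and has no non-trivial smooth connected unipotent normal subgroup. It has two components if $m>0=r$, and is connected otherwise. The Cartan subgroups of its identity component are tori.
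\end{lem}

\begin{proof}
These facts are known (see \cite[Chapter 7]{CP}) and are classical if $r=0$. We recall the argument for $r>0$. The group consists of the invertible maps $1+u$, with $u\in\Hom(X/X^\perp,X)$, such that $b(x,ux)+Q(ux)=0$ identically. These are $\binom{m+1}2$ equations with independent linear parts. This gives smoothness and the dimension.

Over $\overline F$ write $Q=q\perp\ell^2$, with $\ell$ a linear form on $X^\perp$. For $g\in\Sp_m(\overline F)$ the form $q\circ g+q$ is the square of a linear form. So $\bO(X)(\overline F)$ maps onto $\Sp_m(\overline F)$, with the connected kernel $\Hom(X/X^\perp,\ker\ell)$. Thus $\bO(X)$ is connected, and a smooth connected unipotent normal subgroup has trivial image in $\Sp_m$. As $Q$ stays anisotropic on $X^\perp\otimes\Fs$, such a subgroup has no non-trivial $\Fs$-point, by Lemma \ref{wall}.

Finally, the Lie algebra is an extension of $\bigwedge^2(X/X^\perp)^*$ by $\Hom(X/X^\perp,X^\perp)$. A maximal torus of $\bO(q)$ has dimension $m/2$ and fixes a subspace of that dimension, so it is its own centralizer.
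\end{proof}

\section{Bilinear spaces of type IIb}

In sections 4 to 8 the space $V$ has type IIb.

\subsection{The hermitian form}

Let $R=F[[\pi]]$ act on $V$ by $\pi=\s-1$, and let $K=F((\pi))$. Let the bar denote the continuous $F$-automorphism of $K$ that inverts $\s=1+\pi$. Then $\la ax,y\ra=\la x,\bar ay\ra$ for $a\in R$. Put
$$s=\pi+\bar\pi=\pi\bar\pi=\pi^2/(1+\pi),\qquad R_0=F[[s]],\qquad K_0=F((s)),$$
and $\tr a=a+\bar a$. We have $R=R_0\oplus R_0\pi$ and $\pi R=sR_0\oplus R_0\pi=sR_0\oplus R_0\bar\pi$.

\begin{lem}\label{trace}
(a) $\tr(\pi^{2d-1}R)=s^dR_0$ for all $d\in\mathbb Z$. For $a\in\pi^{2d-1}R$, the coefficient of $s^d$ in $\tr a$ equals that of $\pi^{2d-1}$ in $a$.

(b) $K_0\cap\pi^{j+1}R\subseteq\tr(\pi^jR)$ for all $j\in\mathbb Z$.

(c) The elements of $K/\pi R$ fixed by the bar form $K_0/sR_0$.
\end{lem}

\begin{proof}
Write $a=s^{d-1}(x\pi+ys)$ with $x,y\in R_0$. Then $\tr a=xs^d$, which gives (a), and (b) follows. For $x,y\in K_0$, the element $\tr(x\pi+y)=xs$ lies in $\pi R$ only if $x\in R_0$, which gives (c).
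\end{proof}

Define $\lambda:K/\pi R\to F$ by sending $x+y\bar\pi$, where $x,y\in K_0$, to the coefficient of $s^0$ in $x$. Then $\lambda(1)=1$. Also $\lambda(\bar a)=\lambda(\s^{-1}a)$, as one checks on $K_0$ and on $K_0\s$.

\begin{lem}
There is a unique form $h:V\times V\to K/\pi R$ that is $R$-linear in the first variable and satisfies $\vf=\lambda\circ h$. It is non-degenerate and hermitian, and $h(ux,y)=h(x,u^*y)$ for $u\in A=\End_R(V)$.
\end{lem}

\begin{proof}
The kernel of $\lambda$ contains no non-zero submodule. So composition with $\lambda$ is injective from $\Hom_R(V,K/\pi R)$ to $\Hom_F(V,F)$, and it is bijective by dimension. This defines $h(\cdot,y)$. The map $x\mapsto\overline{h(y,x)}$ is $R$-linear, and $\lambda(\overline{h(y,x)})=\la y,\s x\ra=\la x,y\ra$. Hence $h$ is hermitian. The other claims follow from those for $\vf$.
\end{proof}

\subsection{The spaces $W_n$}

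As in \cite{R}, fix a decomposition $V=V_1\perp V_2\perp\cdots$, with $V_n$ free of rank $m_n$ over $R/\pi^nR$. For $n\ge1$ put
$$M_n=\ker\pi^n,\qquad M_n'=M_{n-1}+\pi M_{n+1},\qquad U_n=M_n/M_n'\cong V_n/\pi V_n.$$
For $x,y\in M_n$ and $d=\lfloor(n-1)/2\rfloor$, let
$$b_n(x,y)=\la\pi^{n-1}x,y\ra,\qquad Q_n(x)=\la\pi^dx,\pi^dx\ra.$$
Forms of this kind go back to \cite{W,R}. Here $b_n(x,y)$ is the coefficient of $\pi^{1-n}$ in $h(x,y)\in\pi^{1-n}R/\pi R$, and $Q_n(x)$ is the coefficient of $s^{-d}$ in $h(x,x)\in s^{-d}R_0/sR_0$. The form $b_n$ is symmetric, with radical $M_n'$.

If $n$ is odd then $Q_n(x)=b_n(x,x)$, which is an additive function on $U_n$. If $n$ is even then $b_n$ is the polar form of $Q_n$, by Lemma \ref{trace}(a), so it is alternating, and
\begin{equation}\label{defect}
Q_n(x+\pi y)=Q_{n-1}(x)+Q_{n+1}(y),\qquad x\in M_{n-1},\ y\in M_{n+1}.
\end{equation}

\begin{defn}
For odd $n$ put
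$$\Lambda_n=Q_n(U_n),\qquad U_n^0=\{x\in U_n\mid Q_n(x)=0\},\qquad W_n=U_n^0/\Rad U_n^0.$$
For even $n$ put
$$\Lambda_n=\Lambda_{n-1}+\Lambda_{n+1},\qquad W_n=M_n/\{x\in M_n'\mid Q_n(x)=0\}.$$
Let $r_n=\dim_{F^2}\Lambda_n$ and $\bH=\prod_{n\text{ odd}}\mathbf{Sp}(W_n)\times\prod_{n\text{ even}}\bO(W_n)$.
\end{defn}

For odd $n$ the space $W_n$ is symplectic. For even $n$ it is a quadratic space, whose defect is mapped bijectively onto $\Lambda_n$ by $Q_n$. The image of $V_n$ is a complement to the defect, and we identify it with $U_n$. In this way $Q_n$ is defined on $U_n$ for all $n$. These constructions commute with separable extensions of $F$, because such extensions preserve linear independence over the subfield of squares.

\begin{lem}\label{bars}
There is a finite family of elements $a_\al\in F^\times$ and intervals $I_\al$ of positive integers such that, for every $n$, the $a_\al$ with $n\in I_\al$ form an $F^2$-basis of $\Lambda_n$. Each $I_\al$ ends at an even number, and begins at a smaller even number or at 1.
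\end{lem}

\begin{proof}
A finite dimensional representation of a quiver of type $A$ is a direct sum of interval representations \cite{Ga2}. Apply this over $F^2$ to $\Lambda_1\subseteq\Lambda_2\supseteq\Lambda_3\subseteq\cdots$. As the maps are injective, an interval containing an odd number contains its positive neighbours. As $\Lambda_n=\Lambda_{n-1}+\Lambda_{n+1}$ for even $n$, no interval consists of one even number.
\end{proof}

We fix such a family, and call $\al$ {\em initial} if $1\in I_\al$.

\subsection{Coordinates}

Choose a basis of each $V_n$ over $R/\pi^nR$. Call the resulting vectors $f_i$, and write $n_i=n$ if $f_i\in V_n$. For odd $n$ we arrange that the indices are of three kinds:
\begin{itemize}
\item the {\em marked} indices $(\al,n)$, one for each $\al$ with $n\in I_\al$, where $Q_n(f_{(\al,n)})=a_\al$;
\item the {\em singular} indices, whose $f_i$ give a basis of $\Rad U_n^0$;
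\item the {\em regular} indices, whose $f_i$ complete this to a basis of $U_n^0$.
\end{itemize}
Any term involving a non-existent index $(\al,n)$ is read as zero.

Let $e_i\in V_{n_i}$ be defined by $h(f_j,e_i)=\delta_{ij}\pi^{1-n_i}$. In $U_n$, with $n$ odd, the marked $e_i$ span $(U_n^0)^\perp$. The marked and regular $e_i$ together span $U_n^0+(U_n^0)^\perp$.

An element $u\in A$ is given by arbitrary {\em entries} $u_{ij}\in R/\pi^{\min(n_i,n_j)}R$, through
\begin{equation}\label{entries}
h(ue_i,e_j)=\pi^{1-\min(n_i,n_j)}u_{ij},\qquad ue_i=\sum_j\pi^{\max(0,n_j-n_i)}u_{ij}f_j.
\end{equation}
Write $u_{ij}=u_{ij}^0+u_{ij}^1\pi+\cdots$. The entries $(u^*)_{ij}$ and $u_{ji}$ have the same valuation and leading coefficient.

Give the coefficient $u_{ij}^t$ the {\em weight} $2t+|n_i-n_j|$. Let $\fa_l$ consist of the $u$ whose coefficients of weight less than $l$ vanish. Equivalently, $uV_n\subseteq\pi^{\max(0,\lceil(l+m-n)/2\rceil)}V_m$ in each component $m$, for all $n$. Hence $\fa_l^*=\fa_l$ and $\fa_l\fa_{l'}\subseteq\fa_{l+l'}$, while $\fa_l=0$ for large $l$.

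\begin{notn}
For $u\in A$, $l\ne n_i$ and $m$ even, put
$$y_l(u,i)=\sum_{n_j=l}u_{ij}^0f_j\in U_l,\qquad \eta_m(u,\al)=y_m(u,(\al,m-1))+y_m(u,(\al,m+1)).$$
\end{notn}

\section{The extension $1\to N\to G\to H\to1$}

Let $\fb$ be the set of all $u\in A$ such that $u$ and $u^*$ map $U_n$ into $U_n^0$ for all odd $n$. Equivalently, $u_{ij}^0=0$ whenever $n_i=n_j$ and $i$ or $j$ is marked. This is a $*$-stable subspace closed under products. Since $Q_n$ is additive for odd $n$, we have $G\subseteq1+\fb$, and likewise over $\Fs$. So the closed subgroup
$$\bG_1(k)=\bI(k)\cap(1+\fb\otimes k)$$
has the same $\Fs$-points as $\bI$. It will turn out to be $\bG$.

For odd $n$, the algebra $\fb$ kills $(U_n^0)^\perp$ and acts on $W_n$. For even $n$, by (\ref{defect}), it acts on $W_n$ and kills the defect. We obtain a homomorphism
$$\rho:\bG_1\to\bH,$$
whose kernel we call $\bN$. Let $\fn$ be the ideal of $\fb$ formed by all $u$ such that $u$ and $u^*$ kill every $W_n$. Then $\bN(k)=\bI(k)\cap(1+\fn\otimes k)$.

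\begin{lem}\label{n}
An element $u\in A$ lies in $\fn$ if and only if the following hold.

(N1) If $n_i=n_j$ then $u_{ij}^0=0$, unless $n_i$ is odd, neither index is marked, and at least one is singular.

(N2) $\eta_m(u,\al)=\eta_m(u^*,\al)=0$ for all $\al$ and all even $m$.

In particular, $\fa_2\subseteq\fn$.
\end{lem}

\begin{proof}
We may assume $u\in\fb$. For odd $n$, the map $u$ kills $W_n$ if and only if the form $b_n(ux,y)$ vanishes on $U_n^0$, or equivalently on $U_n^0+(U_n^0)^\perp$. This means that $u_{ij}^0=0$ for regular $i,j$ with $n_i=n_j=n$.

For even $m$, the defect of $W_m$ has a basis of vectors $\delta_\al$, where $m\in I_\al$ and $Q_m(\delta_\al)=a_\al$. By (\ref{defect}) and (\ref{entries}), if $n_j=m$ then the image of $u^*e_j$ in $W_m$ is
\begin{equation}\label{action}
\sum_{n_i=m}u_{ij}^0f_i+\sum_\al b_m(\eta_m(u,\al),e_j)\,\delta_\al .
\end{equation}
Apply this to $u$ and to $u^*$.
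\end{proof}

\begin{thm}\label{onto}
The map $\rho:G\to H$ is surjective.
\end{thm}

\begin{proof}
Fix $n$ and an isometry $\tau$ of $W_n$, and take $P$ and $\chi$ from Lemma \ref{wall}. Lift a basis of $P$ to vectors $v_a\in M_n$. We choose $C_{ab}\in\pi^{1-n}R$, with coefficient $\chi(v_a,v_b)$ at $\pi^{1-n}$, such that
$$C_{ab}+\overline{C_{ba}}\equiv h(v_a,v_b)\pmod{\pi R}.$$
For $a<b$, choose $C_{ab}$ and solve for $C_{ba}$. Its coefficient is right by Lemma \ref{wall}. If $n$ is even, $C_{aa}$ exists by Lemma \ref{trace}(a), since $\chi(v_a,v_a)=Q_n(v_a)$. If $n$ is odd then $Q_n(v_a)=0$, so $h(v_a,v_a)=\tr c$ with $c\in\pi^{2-n}R$, and we take $C_{aa}=\chi(v_a,v_a)s^{(1-n)/2}+c$.

The matrix $\pi^{n-1}C$ is invertible over $R$. So for $x\in V$ there are unique $p_a\in R/\pi^nR$ with $h(x,v_b)=\sum_ap_aC_{ab}$ for all $b$. Put $gx=x+\sum p_av_a$. If $x'$ yields $p'_a$ then
$$h(gx,gx')-h(x,x')=\sum_{a,b}p_a\overline{p_b'}\big(\overline{C_{ba}}+C_{ab}+h(v_a,v_b)\big)=0,$$
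so $g\in G$. Reducing the equations for the $p_a$ modulo $\pi$, we see from the definition of $\chi$ that $g$ induces $\tau$ on $W_n$.

Finally, $g-1$ factors through a free $R/\pi^nR$-module, so it kills $U_l$ for $l\ne n$. Hence $g$ is trivial on $W_l$. For even $l$ this uses the equality $P\cap X^\perp=0$ of Lemma \ref{wall}.
\end{proof}

\section{The extension $1\to S\to N\to\Omega\to1$}

\begin{defn}
The pair $(\al,\be)$ is {\em linked} if $I_\al\cap I_\be$ is non-empty and does not contain 1. Let $\cZ$ be the space of matrices $z=(z_{\al\be})$ over $F$ supported on linked pairs. Let $\bOm(k)$ be the additive group of symmetric $z\in\cZ\otimes k$ satisfying
\begin{equation}\label{omega}
z_{\al\al}=\sum_\be a_\be z_{\al\be}^2\qquad\text{for every non-initial }\al.
\end{equation}
\end{defn}

These equations can be solved \'etale locally for the $z_{\al\al}$, as their Jacobian in those variables is the identity. So $\bOm$ is smooth, and its dimension is the number of unordered linked pairs with $\al\ne\be$.

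\subsection{The map $Z$}

\begin{defn}
For $u\in\fb$ define $Z(u)\in\cZ$ on linked pairs by
$$Z(u)_{\al\be}=\sum_{n\text{ odd}}\big(u^1_{(\al,n),(\be,n)}+u^0_{(\al,n),(\be,n-2)}+u^0_{(\al,n),(\be,n+2)}\big).$$
For $c\in\Sym\fb$ and $n_i\ge3$ odd, let $\varepsilon_i(c)$ be the coefficient of $s^{(3-n_i)/2}$ in $h(ce_i,e_i)$. For non-initial $\al$ put
$$E_\al(c)=\sum_{n\text{ odd}}\big(\varepsilon_{(\al,n)}(c)+c^0_{(\al,n),(\al,n+2)}\big).$$
\end{defn}

Each $Z(u)_{\al\be}$ is a non-empty sum of coefficients of weight 2, and different pairs use different coefficients. Therefore $Z(\fa_2)=\cZ$ and $Z(\fa_3)=0$.

\begin{prop}\label{ident}
Let $u,u'\in\fb$. Then $Z(u^*)$ is the transpose of $Z(u)$. For linked $(\al,\be)$ we have
\begin{equation}\label{i1}
Z(u'^*u)_{\al\be}=\sum_{m\text{ even}}b_m\big(\eta_m(u,\al),\eta_m(u',\be)\big).
\end{equation}
For non-initial $\al$ we have
\begin{align}
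E_\al(\Tr u)&=Z(u)_{\al\al},\label{i2}\\
E_\al(u^*u)&=\sum_\be a_\be Z(u)_{\al\be}^2+\sum_{m\text{ even}}Q_m(\eta_m(u,\al)).\label{i3}
\end{align}
\end{prop}

\begin{proof}
The first claim holds because $u^0_{(\al,n),(\be,n)}=0$. For the same reason, Lemma \ref{trace}(a) gives $\varepsilon_i(\Tr u)=u_{ii}^1$ for marked $i$, and (\ref{i2}) follows.

Let $n=n_i$ be odd, and suppose that $i$ is marked or that $u\in\fa_1$. By (\ref{entries}), the component of $ue_i$ in $V_l$ has the form
$$\pi^{(l-n+\kappa(n,l))/2}x_l,\qquad x_l\in V_l,$$
where $\kappa(n,l)=|l-n|$ for $l\ne n$ and $\kappa(n,n)=2$. The class of $x_l$ in $U_l$ is $y_l(u,i)$ if $l\ne n$, and is $\sum_{n_j=n}u^1_{ij}f_j$ if $l=n\ge3$.

Take $i=(\al,n)$ and $j=(\be,n')$ with $|n-n'|\le2$. Their contribution to $Z(u'^*u)_{\al\be}$ is the coefficient of $\pi^{2-(n+n')/2}$ in $h(ue_i,u'e_j)$. The term coming from $V_l$ has valuation at least
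$$1-\frac{n+n'}2+\frac{\kappa(n,l)+\kappa(n',l)}2 .$$
So it contributes only if $|l-n|=|l-n'|=1$, and then it contributes $b_l(y_l(u,i),y_l(u',j))$. Summation over $n$ and $n'$ gives (\ref{i1}).

In $h(ue_i,ue_i)$ the term coming from $V_l$ lies in $K_0/sR_0$ and has valuation at least $1-n+\kappa(n,l)$. It contributes to $\varepsilon_i(u^*u)$ only if $|l-n|\le2$, and then it contributes $Q_l(x_l)$. Thus
\begin{equation}\label{eps}
\begin{aligned}
\varepsilon_i(u^*u)={}&Q_{n-1}(y_{n-1}(u,i))+Q_{n+1}(y_{n+1}(u,i))\\
&+\sum_\be a_\be\big(u^1_{i,(\be,n)}+u^0_{i,(\be,n-2)}+u^0_{i,(\be,n+2)}\big)^2 .
\end{aligned}
\end{equation}
Sum over $i=(\al,n)$. The second line gives $\sum_\be a_\be Z(u)_{\al\be}^2$. For even $m$ write $y^\pm=y_m(u,(\al,m\pm1))$. By the previous paragraph,
\begin{equation}\label{off}
(u^*u)^0_{(\al,m-1),(\al,m+1)}=b_m(y^-,y^+).
\end{equation}
So the remaining terms of $E_\al(u^*u)$ group into the sums $Q_m(y^-)+Q_m(y^+)+b_m(y^-,y^+)=Q_m(\eta_m(u,\al))$.
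\end{proof}

These are identities between linear, bilinear or quadratic maps, so they persist over $k$.

\begin{defn}
Put $\fs=\fn\cap\ker Z$ and $\bS(k)=\bI(k)\cap(1+\fs\otimes k)$.
\end{defn}

The space $\fs$ is $*$-stable. By (\ref{i1}) and (N2),
\begin{equation}\label{ideal}
\fb\fn+\fn\fb\subseteq\fs .
\end{equation}

\subsection{The group $\bS$ is split}

Order the indices so that those with $n_i$ even come first, and so that for each $\al$ the indices $(\al,n)$ are consecutive, with $n$ increasing. For $c\in A$, let $c^+$ have the entries $c_{ij}$ for $i<j$, and zero elsewhere. For odd $n_i$, let $d_i\in A$ have the single entry $\pi$, in position $(i,i)$. Note that $d_i=0$ if $n_i=1$.

\begin{lem}\label{tri}
Let $u\in\fn$ and $c=u^*u$. Then $c^+\in\fs$ and
$$c\in\Tr\Big(c^++\sum_{n_i\ge3\text{ odd}}\varepsilon_i(c)d_i+\fa_4\Big)\subseteq\Tr\fn .$$
\end{lem}

\begin{proof}
We have $c\in\fs$ by (\ref{ideal}). Condition (N1) passes to $c^+$. By the choice of order, the coefficients in any one equation of (N2) are all kept or all deleted. The same is true of those in $Z(c)_{\al\be}$ for $\al\ne\be$. Moreover $Z(c^+)_{\al\al}$ is a sum of terms (\ref{off}). These vanish, because $y^-=y^+$ and $b_m$ is alternating. So $c^+\in\fs$.

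The element $c-\Tr c^+$ is diagonal, and is given by the values $h(ue_i,ue_i)$. Let $n=n_i$. As $u\in\fn$, we have $Q_n(ue_i)=0$. So the value is zero if $n=1$. By Lemma \ref{trace}(a), it lies in $\tr(\pi^{3-n}R)$ if $n$ is even, and in $\varepsilon_i(c)\tr(\pi^{2-n})+\tr(\pi^{3-n}R)$ if $n\ge3$ is odd. A diagonal element with values in $\pi^{3-n}R$ belongs to $\fa_4$.
\end{proof}

\begin{thm}\label{split}
The group $\bS$ is split unipotent, of dimension $\dim\Sym\fs$.
\end{thm}

\begin{proof}
For even $m$ with $m\pm1\in I_\al$, let $p_{\al,m}$ have the single entry 1, in position $((\al,m-1),(\al,m+1))$. Put
$$t_{\al,m}=d_{(\al,m-1)}+d_{(\al,m+1)}+\Tr p_{\al,m}.$$
Let $T$ be spanned by the $t_{\al,m}$ and by the $d_i$ with $i$ unmarked. Then $T\subseteq\fs\cap\fa_2$, because for non-initial $\al$ the sum $Z(t_{\al,m})_{\al\al}$ has four terms equal to 1. We apply Lemma \ref{lift} to the chain of $*$-stable spaces
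$$\fs_0=\fs,\qquad \fs_1=\{u\in\fs\mid u^0_{ij}=0\text{ if }n_i=n_j\text{ and }i,j\text{ are not both singular}\},$$
$$\fs_2=\fs\cap\fa_1,\qquad\fs_3=\fs\cap\fa_2,\qquad\fs_4=T+\fa_3,\qquad\fs_j=\fa_{j-2}\quad(j\ge5).$$

{\sc Step I:} $\fs_j\fs_j\subseteq\fs_{j+1}$.

All these products lie in $\fs$. For odd $n$, an element of $\fs_0$ maps $U_n$ into $U_n^0$, and $U_n^0$ into $\Rad U_n^0$. So a product of two such elements, and its adjoint, map $U_n$ into $\Rad U_n^0$. This settles $j=0$. An element of $\fs_1$ maps $U_n$ into $\Rad U_n^0$ and kills the latter, which settles $j=1$. The other cases follow from $\fa_l\fa_l\subseteq\fa_{2l}$.

From now on let $u\in\fs_j$ and $c=u^*u$. We must show that $c\in\Tr\fs_{j+1}$.

{\sc Step II:} $j\le3$.

We have $c^+\in\fs_{j+1}$. Indeed, for $j\le2$ the space $\fs_{j+1}$ is cut out of $\fs$ by the vanishing of individual coefficients, and for $j=3$ we have $c^+\in\fa_4$. By Lemma \ref{tri}, it remains to see that $\Tr(\sum\varepsilon_i(c)d_i)\in\Tr T$.

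The unmarked $d_i$ lie in $T$. For non-initial $\al$ we have $E_\al(c)=0$ by (\ref{i3}), and the terms (\ref{off}) vanish, so $\sum_n\varepsilon_{(\al,n)}(c)=0$. Hence $\sum_n\varepsilon_{(\al,n)}(c)d_{(\al,n)}$ is a linear combination of the elements $d_{(\al,m-1)}+d_{(\al,m+1)}$. This is also true for initial $\al$, because then $d_{(\al,1)}=0$. Since $\Tr\circ\Tr=0$, these elements have the same traces as the $t_{\al,m}$.

{\sc Step III:} $j=4$.

Here $c^+\in\fa_4$, and (\ref{eps}) applies whenever $n_i\ge3$ is odd. Its first line vanishes because $u\in\fa_2$. Each bracket in its second line is linear in $u$, and vanishes on $\fa_3$ and on the given generators of $T$. So all $\varepsilon_i(c)$ are zero, and $c\in\Tr\fa_4$ by Lemma \ref{tri}.

{\sc Step IV:} $j\ge5$.

Put $l=j-2\ge3$. Then $c$ and $c^+$ lie in $\fa_{2l}$. The value $h(ce_i,e_i)$ comes from $K_0\cap\pi^{1-n_i+l}R$, hence from $\tr(\pi^{l-n_i}R)$ by Lemma \ref{trace}(b). So $c\in\Tr\fa_{2l-2}\subseteq\Tr\fa_{l+1}$.
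\end{proof}

\subsection{The quotient $G/S$}

\begin{thm}\label{IIb}
We have $\bG_1=\bG$. The subgroup $\bS$ is normal in $\bG$, and $\bN/\bS$ is central in $\bG/\bS$. The maps $\rho$ and $g\mapsto Z(g-1)$ give exact sequences
$$1\to\bN\to\bG\to\bH\to1,\qquad 1\to\bS\to\bN\to\bOm\to1,$$
which remain exact on $F$-points.
\end{thm}

\begin{proof}
By (\ref{ideal}), the map $g\mapsto Z(g-1)$ is a homomorphism on $\bN(k)$, invariant under conjugation by $\bG_1(k)$. Its kernel is $\bS(k)$. If $1+u\in\bN(k)$ then $\Tr u=u^*u$. Applying $Z$ and the $E_\al$, we get $Z(u)\in\bOm(k)$ from Proposition \ref{ident} and (N2).

Conversely, let $z\in\bOm(k)$ and choose $u\in\fa_2\otimes k$ with $Z(u)=z$. By Lemma \ref{tri} and (\ref{expand}),
$$(1+u)^*(1+u)=1+\Tr w\quad\text{for some }w\in\fn\otimes k.$$
By Proposition \ref{ident} and the equations of $\bOm$, both $Z$ and the $E_\al$ vanish on $\Tr w=\Tr u+u^*u$. So $Z(w)$ is symmetric with zero diagonal, and therefore equals $Z(\Tr w')$ for some $w'\in\fa_2\otimes k$. Replacing $w$ by $w+\Tr w'$, we may assume $w\in\fs\otimes k$. Lemma \ref{lift}(a), for the chain above, gives $g\in1+\fs\otimes k$ with $(1+u)g\in\bN(k)$. This element maps to $z$.

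Thus the second sequence is exact on $k$-points, and $\bN$ is smooth. Theorem \ref{onto} over $\Fs$ shows that $\rho$ is faithfully flat. So $\bG_1$ is smooth, and equals $\bG$. Theorem \ref{onto} over $F$ finishes the proof.
\end{proof}

\begin{note}
The central extension $G/S$ of $H$ by $\Omega$ can be written down. For $\tau\in H$, let $\eta_m^\tau(\al)\in U_m$ be such that the $\delta_\al$-coordinate of $\tau^{-1}x$ is $b_m(\eta_m^\tau(\al),x)$ for all $x\in U_m$. By (\ref{action}), it equals $\eta_m(g-1,\al)$ if $\rho(g)=\tau$. Then $g\mapsto(\rho(g),Z(g-1))$ identifies $G/S$ with the set of all $(\tau,z)\in H\times\cZ$ such that
$$z_{\al\be}+z_{\be\al}=\sum_mb_m(\eta_m^\tau(\al),\eta_m^\tau(\be)),\qquad z_{\al\al}+\sum_\be a_\be z_{\al\be}^2=\sum_mQ_m(\eta_m^\tau(\al)),$$
for linked pairs and non-initial $\al$ respectively. Indeed, these equations hold by Proposition \ref{ident}, and for fixed $\tau$ their solutions form one coset of $\Omega$. By (\ref{i1}), the product is
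$$(\tau,z)(\tau',z')=(\tau\tau',z+z'+\omega),\qquad\omega_{\al\be}=\sum_mb_m(\eta_m^{\tau'}(\al),\eta_m^{\tau^{-1}}(\be)).$$
\end{note}

\section{Structure of $\Omega$}

Let $\Gamma$ be the graph whose vertices are the $\al$ and whose edges are the linked pairs of distinct vertices. Let $\nu$ be the number of components of $\Gamma$ with no initial vertex.

\begin{lem}\label{aniso}
If $z\in\cZ$ is symmetric and $\sum_\be a_\be z_{\al\be}^2=0$ for all non-initial $\al$, then $z=0$.
\end{lem}

\begin{proof}
Otherwise, among the non-zero rows choose $\al$ with $n=\min I_\al$ largest. If $z_{\al\be}\ne0$ then $I_\be$ meets $I_\al$, and $\min I_\be\le n$ by symmetry, so $n\in I_\be$. As the pair is linked, $n>1$, so $\al$ is not initial. But the $a_\be$ with $n\in I_\be$ are independent over $F^2$, so the row vanishes. This is a contradiction.
\end{proof}

\begin{thm}\label{wound}
The group $\bOm$ has dimension $\sum_{n\ge1}(-1)^n\binom{r_n}2$, and its geometric component group is $(\mathbb Z/2)^\nu$. It is {\em wound}: every $F$-morphism from the affine line to $\bOm$ is constant. If $F$ is perfect then $\bOm\cong(\mathbb Z/2)^\nu$.
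\end{thm}

\begin{proof}
By Lemma \ref{bars}, the sum of $(-1)^n$ over $I_\al\cap I_\be$ is 1 for a linked pair and 0 otherwise. Summing over unordered pairs $\al\ne\be$ gives the dimension.

The substitution $x_\al=a_\al z_{\al\al}$, $y_{\al\be}=a_\al a_\be z_{\al\be}^2$ is a homomorphism, bijective on $\overline F$-points, onto the group with equations
$$x_\al^2+x_\al=\sum_{\be\ne\al}y_{\al\be}\qquad(\al\text{ non-initial}).$$
Here there is one variable $y$ for each edge of $\Gamma$. The right sides range over all vectors whose sum is zero on each component without initial vertices. So the projection to $x$ has a vector group as kernel, and its image is defined by $\sum x_\al\in\mathbb F_2$ on each such component. This gives the component group.

If polynomials of maximal degree $d>0$ satisfied (\ref{omega}), their coefficients of degree $d$ would contradict Lemma \ref{aniso}. Finally, if $F$ is perfect then all $r_n\le1$, so $\Gamma$ has no edges.
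\end{proof}

\begin{note}
Let $D(a)$, for $a\in F^\times$, have the Gram matrix
$$a\begin{pmatrix}0&0&1\\1&1&0\\1&0&0\end{pmatrix}.$$
Its asymmetry is a single unipotent Jordan block, and $\Lambda_3=aF^2$. In the next two examples $H=1$, so $G/S\cong\Omega$.

If $t\notin F^2$ and $V=\la t\ra\perp D(1)$, then $\bOm$ is the curve $x^2+x=ty^2$.

Suppose that $a_1,\dots,a_r$ is a basis of $F$ over $F^2$, and let $V=D(a_1)\perp\cdots\perp D(a_r)$. Kato \cite{K} proved that the Witt group $W(F)$ of symmetric bilinear forms is isomorphic to the kernel of the additive map
$$F\otimes_{F^2}F\to(F\otimes_{F^2}F)/\la x\otimes y+y\otimes x\ra,\qquad x\otimes y\mapsto x\otimes y+x^2y\otimes y.$$
The element $\sum z_{\al\be}^2a_\be\otimes a_\al$ lies in this kernel exactly when $z\in\Omega$. Hence $G/S\cong W(F)$.
\end{note}

\section{Dimension, components and complements}

\begin{thm}\label{dim}
We have
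$$\dim\operatorname{Lie}\bI=\frac12\sum_{n,l}\min(n,l)m_nm_l+\frac12\sum_{n\text{ odd}}m_n,$$
\begin{equation}\label{dimG}
\dim\bG=\dim\operatorname{Lie}\bI-\sum_{n\text{ odd}}\Big(m_nr_n-\binom{r_n}2\Big).
\end{equation}
The group $\bG$ has $2^{\nu+e}$ geometric components, where $e$ is the number of even $n$ with $m_n>0=r_n$.
\end{thm}

\begin{proof}
The Lie algebra of $\bI$ is $\Sym A$. A symmetric $u$ is given by free choices of the $u_{ij}$ with $i<j$, and of the values $h(ue_i,e_i)$ in the spaces $(K_0\cap\pi^{1-n_i}R)/sR_0$, which have dimension $\lceil n_i/2\rceil$. This gives the first formula. The matrix $(u^0_{ij})_{n_i=n_j=n}$ is an arbitrary symmetric matrix for odd $n$, and an arbitrary alternating one for even $n$. So the right side of (\ref{dimG}) is $\dim\Sym\fb$.

By Lemma \ref{n}, the space $\Sym\fn$ is cut out of $\Sym\fb$ by $\binom{\dim W_n+1}2$ conditions for each odd $n$ and $\binom{m_n}2+m_nr_n$ conditions for each even $n$, all independent. Their total number is $\dim\bH$.

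By Proposition \ref{ident}, $Z$ maps $\Sym\fn$ into the symmetric matrices in $\cZ$ with zero diagonal. Already $\Tr\fa_2$ maps onto them. So $\Sym\fs$ has codimension $\dim\bOm$ in $\Sym\fn$. Theorems \ref{split} and \ref{IIb} now give (\ref{dimG}).

Over $\overline F$, the group $\bG/\bN^0$ is a central extension of $\bH$ by $(\mathbb Z/2)^\nu$. Its identity component is isogenous to $\bH^0$, so its Cartan subgroups are tori, by Lemma \ref{orth}. They contain its center, which therefore has no point of order 2. So the identity component meets $(\mathbb Z/2)^\nu$ trivially. As $\bH$ has $2^e$ components, the count follows.
\end{proof}

\begin{thm}\label{levi}
(a) The abstract group $N$ has a complement in $G$ if and only if $m_n=0$ for all even $n$. In that case $\bG\cong\bN\rtimes\bH$.

(b) The map $\bG^0\to\bH^0$ has a section that is a homomorphism of algebraic groups if and only if, for each even $n$, either $m_n=0$ or $(m_n,r_n)=(2,0)$.

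(c) Every involution in $N$ lies in $S$. So $S$ has a complement in $N$ only if $\Omega=0$.
\end{thm}

\begin{proof}
An isometry $g$ with $g^2=1$ satisfies $g^*=g$. If $g\in N$ then $Z(g-1)$ has zero diagonal by (\ref{i2}). It is then zero, by (\ref{omega}) and Lemma \ref{aniso}. This proves (c).

For any such $g$ we have $h(gx,x)\in K_0/sR_0$, so
\begin{equation}\label{inv}
b_n(gx,x)=0,\qquad x\in M_n,\ n\text{ even}.
\end{equation}
Let $n$ be even with $m_n>0$, and take $v\in U_n$ with $Q_n(v)\ne0$. The reflection $\tau_vx=x+Q_n(v)^{-1}b_n(x,v)v$ is an involution of $W_n$ that violates (\ref{inv}). So it does not lift to an involution. This gives necessity in (a). It also gives necessity in (b) when $r_n>0$, since $\bO(W_n)$ is then connected. If $r_n=0$ and $m_n\ge4$, choose over $\Fs$ independent orthogonal vectors $v,v'$ on which $Q_n$ is non-zero. Then $\tau_v\tau_{v'}$ is an involution in $\bH^0(\Fs)$ that violates (\ref{inv}).

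For the converses it suffices to lift each factor to a group acting on the corresponding $V_n$ alone, since such lifts commute. Let $n$ be odd, and let $X$ be the orthogonal summand of $V_n$ generated by its regular $f_i$. For the space $X$ all indices are regular, so $\fs=\pi\End_R(X)$. Define a hermitian form on $X$ by $h_0(f_i,f_j)=s^{(1-n)/2}b_n(f_i,f_j)$. Then $h_0(x,y)=h((1+c)x,y)$ with $c\in\Sym\fs$, and $c\in\Tr\fs$ by Lemma \ref{trace}(a). By Lemma \ref{lift}(a), there is an isometry from $(X,h)$ to $(X,h_0)$ congruent to 1 modulo $\pi$. The natural action of $\mathbf{Sp}(W_n)$ on $X=W_n\otimes R/\pi^nR$ preserves $h_0$, and so provides the lift.

If $n$ is even and $(m_n,r_n)=(2,0)$, then $\bO(W_n)^0$ is a torus. A maximal $F$-torus of $\bG(V_n)$ maps isomorphically onto it, because the kernel of $\rho$ is unipotent.
\end{proof}

\section{The map $G(V)\to G(L^2(V)/L(V))$}

Now $F$ and $V$ are arbitrary. Put $\overline V=L^2(V)/L(V)$, and let $g_r$ be the number of Gabriel blocks of size $r$ in $V$. Consider a block with basis $v_1,\dots,v_r$ and $\la v_{i+1},v_i\ra=1$. Its left radical is spanned by $v_1$, and its $L^2$ by the $v_i$ with $i\ne2$. So, as observed in \cite{Sz}, passing to $\overline V$ keeps $V_\ndeg$, removes the blocks of size at most 2, and shortens the others by 2.

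\begin{thm}\label{induct}
There is a homomorphism
$$\bI(V)\to\bI(\overline V)\times\mathbf{GL}_{g_1}\times\mathbf{GL}_{g_2}$$
whose first component is the natural map. It is surjective on $k$-points for every $k$, and its kernel is split unipotent. In particular, $G(V)\to G(\overline V)$ is surjective.
\end{thm}

\begin{proof}
Write $L=L(V)$, $L^2(V)=L\oplus Y$ and $V=L\oplus Y\oplus C$. The pairing $C\times L\to F$ has left kernel 0 and right kernel $\Rad V$, so $L$ maps onto $C^*$. Adding vectors of $L$ to bases of $Y$ and $C$, we may therefore assume $\la C,Y\oplus C\ra=0$.

Identify $Y$ with $\overline V$, and let $Y_l$ and $Y_r$ be its left and right radicals. The pairing $Y_l\times C\to F$ has left kernel 0. Call its right kernel $C_0$. Inspection of the blocks gives $\dim\Rad V=g_1$ and $\dim C_0=g_2$.

We extend scalars to $k$ without changing notation. An isometry preserves $L$ and $L^2(V)$, so it has the form
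$$l\mapsto\mu l,\qquad y\mapsto gy+\xi y,\qquad c\mapsto\gamma c+\delta c+\zeta c.$$
Here $\mu,g,\gamma$ are automorphisms of $L,Y,C$, while $\delta$ takes values in $Y$, and $\xi,\zeta$ in $L$. Such a map is an isometry if and only if $g$ is an isometry and
\begin{align}
\la gy,\gamma c+\delta c\ra&=\la y,c\ra,\label{d1}\\
\la\gamma c,\mu l\ra&=\la c,l\ra,\label{d2}\\
\la\gamma c,\xi y\ra=-\la\delta c,gy\ra,\qquad\la\gamma c,\zeta c'\ra&=-\la\delta c,\gamma c'+\delta c'\ra.\label{d3}
\end{align}
Equation (\ref{d1}) can be solved for $\delta$ if and only if $\la gy,\gamma c\ra=\la y,c\ra$ for all $y\in Y_l$. This says that $\gamma$ preserves $C_0$ and acts on $C/C_0\cong Y_l^*$ contragrediently to $g$. Equation (\ref{d2}) says that $\mu$ preserves $\Rad V$ and acts on $L/\Rad V\cong C^*$ contragrediently to $\gamma$. Equations (\ref{d3}) can always be solved for $\xi$ and $\zeta$. So the triple $(g,\mu|_{\Rad V},\gamma|_{C_0})$ can be prescribed at will, and it defines the required homomorphism.

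The kernel maps onto $\Hom(C/C_0,C_0)$ by $\gamma-1$. The subgroup where $\gamma=1$ maps onto $\Hom(C,Y_r)$ by $\delta$. The subgroup where also $\delta=0$ is $1+\Hom(V/\Rad V,\Rad V)$. All three factors are vector groups.
\end{proof}

\section{Structure of $G(V)$ in general}

Write $V_\ndeg=V'\perp V''$. If $\operatorname{char}F=2$ then $V'$ is the generalized 1-eigenspace of $\s$, and otherwise $V'=0$. Thus $V'$ is zero or of type IIb, and $\bI(V_\ndeg)=\bI(V')\times\bI(V'')$.

The space $V''$ is the classical case \cite{W,R}. Let $A''$ be its algebra with involution and $J$ the radical of $A''$. Then $A''/J$ is a product of matrix algebras $M_m(E)$, with $E=F[t]/(p)$, one for each elementary divisor $p^n$ of $\s$ on $V''$. Here $m$ is the multiplicity of $p^n$. The involution takes the factor of $p^n$ to that of $(p^*)^n$, where $p^*$ is the monic reciprocal of $p$. So the group $\bH''$ defined by $g^*g=1$ in $A''/J$ is a product of Weil restrictions of
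\begin{itemize}
\item a group $\GL_m$ over $E$, for each pair $\{p^n,(p^*)^n\}$ with $p\ne p^*$;
\item the unitary group of an $m$-dimensional hermitian space over $E$, if $p=p^*$ and $\deg p>1$;
\item the orthogonal or symplectic group of the $m$-dimensional form induced by $\la p(\s)^{n-1}x,y\ra$, if $p=t\pm1$.
\end{itemize}

\begin{thm}\label{main}
Let $V$ be any bilinear space over any field $F$, and let $m_n$, $r_n$, $W_n$ and $\bOm$ be attached to $V'$. Then $\bG$ has smooth normal subgroups $\bS\subseteq\bN$ with the following properties.

(a) $\bS$ is split unipotent, and is the largest such normal subgroup of $\bG$. The group $\bN^0$ is the largest smooth connected unipotent normal subgroup.

(b) $\bN/\bS\cong\bOm$, and this group is central in $\bG/\bS$.

(c) We have
$$\bG/\bN\cong\prod_{r\ge1}\mathbf{GL}_{g_r}\times\bH''\times\prod_{n\text{ odd}}\mathbf{Sp}(W_n)\times\prod_{n\text{ even}}\bO(W_n).$$

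(d) The abstract quotients $N/S$ and $G/N$ are the full groups of $F$-points of the groups in (b) and (c).

(e) Formula (\ref{dimG}) holds, where $\operatorname{Lie}\bI$ is the space of all $u\in\End_F(V)$ with $\la ux,y\ra+\la x,uy\ra=0$. In particular, $\bI$ is smooth if and only if all $r_n$ vanish.
\end{thm}

\begin{proof}
The algebra $A''$ has a central element $z$ with $\Tr z=1$. We take $z=1/2$ if $\operatorname{char}F\ne2$, and $z=(1+\s)^{-1}$ otherwise. Every symmetric $c$ is then equal to $\Tr(zc)$, so Lemma \ref{lift} applies to $\fs_j=J^{2^j}$. By part (a) of that lemma, any lift to $A''\otimes k$ of a point of $\bH''(k)$ can be corrected to an isometry. By part (b), the kernel of $\bI(V'')\to\bH''$ is split unipotent.

Together with repeated use of Theorem \ref{induct}, this gives a homomorphism
\begin{equation}\label{last}
\bI(V)\to\prod_r\mathbf{GL}_{g_r}\times\bH''\times\bI(V'),
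\end{equation}
which is surjective on $k$-points and has a split unipotent kernel. The preimage of $\prod_r\mathbf{GL}_{g_r}\times\bH''\times\bG(V')$ is smooth and contains all $\Fs$-points, so it is $\bG$. Let $\bS$ and $\bN$ be the preimages of $1\times1\times\bS(V')$ and $1\times1\times\bN(V')$. Theorems \ref{split} and \ref{IIb} give (b), (c), (d) and the fact that $\bS$ is split.

The group in (c) has no non-trivial smooth connected unipotent normal subgroup. This follows from Lemma \ref{orth} and the same property of Weil restrictions of reductive groups \cite[Proposition 1.1.10]{CGP}. A split subgroup of $\bN$ has trivial image in $\bOm$, by Theorem \ref{wound}. This proves (a).

Finally, the projection $\bI(V)\to\bI(V')$ obtained from (\ref{last}) is surjective on $k$-points and has a smooth kernel. So $\dim\operatorname{Lie}\bI-\dim\bG$ is the same for $V$ as for $V'$, and Theorem \ref{dim} gives (\ref{dimG}). The group $\bI$ is smooth exactly when this difference is zero, and $m_nr_n>\binom{r_n}2$ whenever $0<r_n\le m_n$.
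\end{proof}

\end{document}
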